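\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\limp}{limp}

\title{On the purity of graph classes with one excluded minor:\\ short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a connected graph $H$ with at least two vertices, let $\gap_H(n)$ be the
largest amount by which the numbers of edges of two edge-maximal $H$-minor-free
graphs of order $n$ can differ. McDiarmid and Przykucki proved that $\gap_H$
vanishes identically only when $H$ is $K_2$, $K_3$, $K_4$ or $P_3$; that it is
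always bounded or of linear order; and that for the other 2-connected graphs $H$
it is asymptotic to a positive multiple of $n$. We give short proofs of all
three results. Their main case analysis is replaced by one edge count, and the
dichotomy is read off from subadditivity. In a separate section we answer a
question of theirs: the gap is bounded but not identically zero only for the
claw and the pan graph.
\end{abstract}

\section{Introduction}

All graphs here are finite and simple, and $v(G)$ and $e(G)$ count the vertices
and edges of $G$. A \emph{model} of a graph $H$ in $G$ assigns to the vertices
of $H$ disjoint connected subsets of $V(G)$, the \emph{branch sets}, so that
adjacent vertices receive sets joined by an edge. Thus $H$ is a \emph{minor} of
$G$ exactly when it has a model in $G$. Otherwise $G$ is \emph{$H$-free}, and
$\Ex(H)$ is the class of such graphs.

Throughout, $H$ is connected and has $h\geq2$ vertices. An $H$-free graph is
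\emph{maximal} if adding any edge creates an $H$-minor. Let $M^+(n)$ and
$M^-(n)$ be the greatest and least numbers of edges in a maximal graph on $n$
vertices, and put
\[
 \gap_H(n)=M^+(n)-M^-(n),\qquad
 \limp(H)=\liminf_{n\to\infty}\frac{\gap_H(n)}{n}.
\]
Mader~\cite{Mader} proved that $M^+(n)=O(n)$ for each fixed $H$, so also
$\gap_H(n)=O(n)$. Following McDiarmid and Przykucki~\cite{MP}, call $\Ex(H)$
\emph{pure} if the gap is always zero, \emph{near-pure} if it is bounded but not
always zero, and \emph{linearly impure} if $\limp(H)>0$. The corresponding
problem for surfaces was treated by McDiarmid and Wood~\cite{MW}, and $M^-(n)$
has been studied as a saturation number by Aires~\cite{Aires}.

Our purpose is to give short proofs of the following three theorems
from~\cite{MP}.

\begin{theorem}\label{thm:pure}
The class $\Ex(H)$ is pure if and only if $H$ is $K_2$, $K_3$, $K_4$ or the
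3-vertex path $P_3$.
\end{theorem}

\begin{theorem}\label{thm:dich}
If $\Ex(H)$ is not linearly impure, then it is pure or near-pure.
\end{theorem}

\begin{theorem}\label{thm:limit}
If $H$ is 2-connected and is neither $K_3$ nor $K_4$, then $\gap_H(n)/n$
converges to a positive limit.
\end{theorem}

The `if' part of Theorem~\ref{thm:pure} is classical. For $K_2$, $P_3$ and
$K_3$ the maximal graphs are, respectively, the edgeless graphs, the matchings
with $\lfloor n/2\rfloor$ edges, and the trees. Every maximal $K_4$-free graph
on $n\geq2$ vertices has $2n-3$ edges \cite[Corollary~7.3.2]{Diestel}. This
deals with all $H$ with $h\leq3$, so \emph{from now on $h\geq4$}.

The proofs turn on a single test graph. The \emph{dumbbell} consists of two
disjoint copies of $K_{h-2}$ and one edge between them. Contracting this edge
gives the \emph{bowtie}, two copies of $K_{h-2}$ with one common vertex. If $H$
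is a minor of the dumbbell, then linear impurity is immediate. If it is not,
then two simplifications become available.

First, the bowtie is $H$-free, and for $h\geq6$ it has more edges than the
disjoint union $K_{h-1}\cup K_{h-4}$, which has the same order and is maximal
whenever $H$ has a leaf. This count replaces the longest part of the original
proof \cite[Section~5]{MP}, where separate constructions are made according to
the number of leaves, the connectivity and the position of the vertices of
minimum degree. Second, $M^-$ is subadditive up to a constant. In~\cite{MP} this
is shown for 2-connected excluded minors and used to obtain a limit. We note
that it holds more widely and that it already implies the dichotomy, so the
construction behind the dichotomy in \cite[Section~4]{MP} is not needed.

Several ingredients are taken from~\cite{MP}: the comparison of disjoint unions
of cliques, the constructions for 2-connected $H$ (see also
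\cite{Aires,MW,Wagner}), the clique argument for subadditivity, the remark that
at most one component can accept a new leaf, and the small examples for $h\leq5$.
We prove what we use of them. Glued copies of $K_{h-2}$ also occur in a closing
example of~\cite{MP}, where only their limiting density is considered.

We also settle the question, asked in \cite[Section~7]{MP}, of whether there are
near-pure classes besides the two found there. The \emph{claw} is $K_{1,3}$, and
the \emph{pan graph} is a triangle with a pendant edge.

\begin{theorem}\label{thm:near}
The class $\Ex(H)$ is near-pure if and only if $H$ is the claw or the pan graph.
\end{theorem}

The plan is as follows. Section~\ref{sec:glue} collects some facts on gluing
graphs, and Section~\ref{sec:two} treats 2-connected $H$. We finish the proofs
of Theorems~\ref{thm:dich} and~\ref{thm:limit} in Section~\ref{sec:dich}, and
that of Theorem~\ref{thm:pure} in Section~\ref{sec:pure}.
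Theorem~\ref{thm:near} is proved in Section~\ref{sec:near}, on which nothing
earlier depends.

\section{Gluing graphs}\label{sec:glue}

A \emph{completion} of an $H$-free graph is a maximal graph that contains it and
has the same vertex set.

\begin{lemma}\label{lem:attach}
Let the maximal graph $G$ be a subgraph of an $H$-free graph $G'$, and let $C$
be a connected subgraph of $G'-V(G)$. Then at most $h-1$ vertices of $G$ have a
neighbour in $C$.
\end{lemma}

\begin{proof}
If two such vertices were non-adjacent in $G$, then contracting $C$ onto one of
them would add an edge to $G$, giving an $H$-minor. So these vertices form a
clique, and $K_h$ contains $H$.
\end{proof}

Adding an isolated vertex and taking a completion now shows that
$M^+(n+1)\geq M^+(n)$ and $M^-(n+1)\leq M^-(n)+h-1$. Say that a sequence of
graphs $G_m$ has \emph{density} $b/a$ if $v(G_m)=am+O(1)$ and $e(G_m)=bm+O(1)$,
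where $a>0$. Every large $n$ exceeds some $v(G_m)$ by only $O(1)$, so we obtain
the following.

\begin{observation}\label{obs:density}
If some sequence of $H$-free graphs has density $\rho$ and some sequence of
maximal graphs has density $\rho'<\rho$, then $\limp(H)\geq\rho-\rho'$.
\end{observation}

Let $I$ be a clique in a graph $\Gamma$. The \emph{books of $\Gamma$ along $I$}
are formed from $m=2,3,\ldots$ copies of $\Gamma$, the \emph{pages}, by
identifying the copies of $I$. Their density is
$\bigl(e(\Gamma)-\binom{|I|}{2}\bigr)/\bigl(v(\Gamma)-|I|\bigr)$. We recall a
standard fact.

\begin{fact}\label{fact:book}
If $\Gamma$ is $H$-free and $|I|$ is less than the connectivity of $H$, then the
books of $\Gamma$ along $I$ are $H$-free.
\end{fact}

\begin{proof}
In a model of $H$, at most $|I|$ branch sets meet $I$. The others represent a
connected subgraph of $H$, so they lie in one page. Since $I$ is a clique,
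intersecting every branch set with this page gives a model in $\Gamma$.
\end{proof}

\section{Linear impurity: excluding a 2-connected graph}\label{sec:two}

\begin{lemma}\label{lem:two}
If $H$ is 2-connected and is neither $K_3$ nor $K_4$, then $\limp(H)>0$.
\end{lemma}

\begin{proof}
Suppose first that $H$ is not complete. Let it have connectivity $\kappa$ and
minimum degree $\delta$. A minimum vertex cut leaves a component with at most
$(h-\kappa)/2$ vertices, so
\begin{equation}\label{eq:degree}
 2\delta\leq h+\kappa-2.
\end{equation}
The same cut shows that $H$ is contained in two copies of $K_{h-1}$ sharing
$\kappa$ vertices.

Form $\Gamma$ from $K_{h-1}$ by adding a vertex $y$ of degree $\delta-1\geq1$,
and let $I$ be a set of $\kappa-1$ vertices of $K_{h-1}$ omitting some neighbour
of $y$. As $\Gamma$ has $h$ vertices, one of degree below $\delta$, it is
$H$-free, and by Fact~\ref{fact:book} so are its books along $I$. They are
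maximal. Indeed, a new edge within a page raises the degree of $y$ to $\delta$,
and that page then contains $H$. Given a new edge between two pages, contract
each copy of $y$ onto a neighbour outside $I$ and then contract the new edge;
this yields two copies of $K_{h-1}$ sharing $\kappa$ vertices.

Deleting the copies of $y$ leaves the books of $K_{h-1}$ along $I$, which have
density $(h+\kappa-3)/2$. Each deleted vertex had degree $\delta-1$, which is
less than this by~\eqref{eq:degree}. So the deletion increases the density, and
Observation~\ref{obs:density} applies.

Next let $H=K_5$. The Wagner graph $W$~\cite{Wagner} has vertex set
$\mathbb Z_8$, with $i$ adjacent to $i\pm1$ and $i+4$. It is cubic, so a model
of $K_5$ would need five branch sets of size at least two; hence $W$ is
$K_5$-free. Up to rotation its non-edges are $02$ and $03$, and adding these
gives, respectively, the models
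\[
 \{0\},\{2\},\{1,5\},\{3,4\},\{6,7\}
 \qquad\text{and}\qquad
 \{0\},\{3\},\{1,2\},\{4,5\},\{6,7\}.
\]
So $W$ is maximal, and so are its books along $\{0,1\}$. To see this, let a new
edge join a vertex $x$ of one page to another page. Some $i\in\{0,1\}$ is not
adjacent to $x$, and contracting the path $23\ldots7$ of the other page onto $i$
adds the edge $xi$ to the first. These books have density $11/6$, whereas the
books of $K_4$ along a triangle are $K_5$-free and have density~$3$.

Finally, adding a vertex adjacent to all others increases the order of the
largest complete minor by exactly one. Doing so $h-5$ times in both sequences
therefore settles the case $H=K_h$ with $h>5$.
\end{proof}

\section{Bounded or linear gap: the dumbbell}\label{sec:dich}

\begin{lemma}\label{lem:dumbbell}
If $H$ is a minor of the dumbbell, then $\limp(H)\geq\frac12$.
\end{lemma}

\begin{proof}
Disjoint unions of copies of $K_{h-2}$ are maximal and have density $(h-3)/2$.
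Disjoint unions of copies of $K_{h-1}$ are $H$-free and have density $(h-2)/2$.
\end{proof}

\begin{lemma}\label{lem:subadd}
Suppose that $H$ is not a minor of the dumbbell. Then $\gap_H(n)/n$ converges,
and $\gap_H(n)\leq\limp(H)\,n+(h-1)^2$ for every $n$.
\end{lemma}

\begin{proof}
Call a vertex of a maximal graph $G$ \emph{open} if attaching a new leaf there
keeps $G$ $H$-free. We claim that all open vertices lie in one component.
Suppose that $x$ and $y$ are open and lie in different components $X$ and $Y$.
By maximality there is a model of $H$ in $(X\cup Y)+xy$. If each of $X$ and $Y$
wholly contains at least two branch sets, then each meets at most $h-2$ of them,
and $H$ is a minor of the dumbbell. So we may assume that $Y$ wholly contains at
most one. Then $Y$ can be replaced by a single leaf at $x$ without destroying
the $H$-minor, so $x$ is not open. This proves the claim.

Now take a completion of the disjoint union of two maximal graphs $G_1$ and
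$G_2$. Every new edge joins an open vertex of $G_1$ to an open vertex of $G_2$,
so all of them run between the same two components. By Lemma~\ref{lem:attach}
there are at most $c=(h-1)^2$ new edges. Hence $M^-(n)+c$ is subadditive, while
$M^+(n)$ is superadditive since $H$ is connected. Fekete's lemma
(see~\cite{LW}) says that $f(n)/n$ tends to its infimum when $f$ is subadditive,
and to its supremum when $f$ is superadditive. So $M^+(n)/n$ and $M^-(n)/n$ have
limits $\beta^+$ and $\beta^-$, finite by Mader's bound, and
\[
 M^+(n)\leq\beta^+n,\qquad M^-(n)\geq\beta^-n-c\qquad\text{for all }n.
\]
Subtracting gives the result, with $\limp(H)=\beta^+-\beta^-$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:dich} and~\ref{thm:limit}]
If $\limp(H)=0$, then Lemmas~\ref{lem:dumbbell} and~\ref{lem:subadd} give
$\gap_H(n)\leq(h-1)^2$ for every $n$. If $H$ is 2-connected, then it is not a
minor of the dumbbell, whose blocks have fewer than $h$ vertices. So
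Theorem~\ref{thm:limit} follows from Lemmas~\ref{lem:two}
and~\ref{lem:subadd}.
\end{proof}

\section{Purity: excluding a graph with a leaf}\label{sec:pure}

\begin{observation}\label{obs:cut}
Suppose that, for some vertex $z$, the components of $H-z$ can be divided into
two groups with at least two vertices each. Then each group has at most $h-3$
vertices, so $H$ is a subgraph of the bowtie and a minor of the dumbbell. In
particular, this happens if $H$ has a cut vertex and no leaf.
\end{observation}

\begin{proof}[Proof of Theorem~\ref{thm:pure}]
Let $h\geq4$ and $H\neq K_4$; we must show that $\Ex(H)$ is not pure. By
Lemmas~\ref{lem:two} and~\ref{lem:dumbbell} and Observation~\ref{obs:cut}, we
may assume that $H$ has a leaf and is not a minor of the dumbbell. In particular
$H$ is not a path. Since $K_{h-1}$ with a pendant edge contains $H$, the
disjoint union $K_{h-1}\cup K_r$ is maximal for $1\leq r\leq h-1$.

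If $h\geq6$, compare the bowtie with $K_{h-1}\cup K_{h-4}$. Both have $2h-5$
vertices, the bowtie is $H$-free, and it has more edges:
\[
 2\binom{h-2}{2}-\binom{h-1}{2}-\binom{h-4}{2}=h-5>0.
\]

If $h=4$, then $C_4$ is $H$-free and has more edges than $K_3\cup K_1$.

If $h=5$, then $K_4\cup K_1$ has six edges. Both $K_{1,1,3}$ and $K_4$ with one
edge subdivided have five vertices and seven edges, so we may assume that $H$ is
a subgraph of each. The second shows that $H$ has maximum degree at most~$3$.
Let $p,q$ be the vertices of degree $4$ in $K_{1,1,3}$. If $H$ avoids the edge
$pq$, then it is a proper subgraph of $K_{2,3}$, and so lies in $C_4$ with a
pendant edge. If $H$ uses $pq$, then it lies in a triangle with pendant edges at
$p$ and $q$. Either way $H$ lies in $C_5$ with a chord. So $C_5$ is maximal, and
it has only five edges.
\end{proof}

\section{Near-purity with one connected excluded minor}\label{sec:near}

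We now prove Theorem~\ref{thm:near}. If $H$ is the claw or the pan graph, then
each component of an $H$-free graph is a tree or a cycle. A maximal graph has at
most one tree component, as two could be joined at vertices of degree at most
one. So $\gap_H(n)\leq1$, and $\Ex(H)$ is near-pure by Theorem~\ref{thm:pure}.

For the converse, the preceding sections allow us to assume that $h\geq5$, that
$H$ has a leaf, and that $H$ is not a minor of the dumbbell. We show that
$\limp(H)>0$. By Lemma~\ref{lem:subadd} it is enough to find a linear gap for
infinitely many $n$. Put $k=h-2$. Disjoint unions of copies of $K_{k+1}$ are
maximal and have density $k/2$, so it also suffices to find $H$-free graphs of
larger density, or maximal graphs of smaller density.

Let $B$ be $H$ with its leaves deleted. By Observation~\ref{obs:cut}, no two
leaves have the same neighbour, so $v(B)\geq3$. Also $B$ has no cut vertex $z$,
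since each component of $B-z$, taken with its leaves, would have at least two
vertices. So $B$ is 2-connected. As in Fact~\ref{fact:book}, any model of $H$ in
a graph therefore restricts to a model of $B$ in some block $D$. If the branch
set of a leaf misses $D$, then that of its neighbour contains a cut vertex lying
in $D$, and different leaves need different cut vertices.

\begin{lemma}
If $H$ has at least two leaves, then $\limp(H)>0$.
\end{lemma}

\begin{proof}
Here $H$ lies in $K_k$ with two disjoint pendant edges. Given an edge-maximal
$B$-free graph $G$ on $n$ vertices, form $G^*$ by attaching two copies of $K_k$
at each vertex. Then $G^*$ is $H$-free: the block $D$ would have to be an
attached clique, which has one cut vertex and so allows only $k+1$ branch sets.

Moreover $G^*$ is maximal. A new edge within $G$ creates a $B$-minor, and the
attached cliques supply the leaves. Any other new edge leaves a clique attached
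at some vertex $x$, from a vertex other than $x$. The second clique at $x$ then
supplies a second, disjoint, pendant edge. Now
\[
 v(G^*)=(2k-1)n,\qquad e(G^*)=\tfrac k2\,v(G^*)+\bigl(e(G)-\tfrac k2\,n\bigr).
\]
Thus $\gap_H((2k-1)n)\geq\gap_B(n)$, and Lemma~\ref{lem:two} finishes the proof
unless $B$ is $K_3$ or $K_4$. In those cases $e(G)$ is $n-1$ or $2n-3$, so the
graphs $G^*$ have density below $k/2$ unless $H$ is $K_4$ with exactly two
leaves.

For this last graph take the books of $K_{3,3}$ along a vertex $z$, of density
$9/5<2=k/2$. As $K_{2,3}$ is $K_4$-free, a model of $K_4$ in a page uses all six
vertices, and the two leaves would need two cut vertices. So these books are
$H$-free. Let the sides of a page be $\{a_1,a_2,a_3\}$ and $\{b_1,b_2,b_3\}$. If
we add $a_1a_2$, with say $b_3\neq z$, then the page without $b_3$ is a
subdivision of $K_4$ in which $a_1$ and $a_2$ are branch vertices. Another page
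gives a leaf at $z$, and $b_3$ gives a leaf at a different branch set. If
instead we add an edge between two pages, then in one of them contract two
disjoint edges avoiding $z$ to obtain $K_4$. The other page gives leaves at $z$
and at the end of the new edge. So the books are maximal.
\end{proof}

\begin{lemma}
If $H$ has exactly one leaf, then $\limp(H)>0$.
\end{lemma}

\begin{proof}
Let $u$ be the neighbour of the leaf, and note that $v(B)=k+1$. The books of
$K_k$ along an edge have density $(k+1)/2$, so we may assume that one of them
has an $H$-minor. Then $H$ has a set $S$ of two vertices such that each
component of $H-S$ has at most $k-2$ vertices.

If $h=5$, then $S$ contains every vertex of degree at least $3$ in $H$. So
either $B=C_4$, or $B$ is $K_4$ less an edge and $u$ has degree $3$ in $B$. In
the first case the cycles $C_n$ with $n\geq5$ are maximal, of density $1<3/2$.
In the second, the books of $B$ along a vertex of degree $2$ are $H$-free, of
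density $5/3>3/2$.

Now let $h\geq6$. The components of $H-S$ can be divided into two groups with at
least two vertices each: let one group be a component with at least two
vertices, or failing that two single vertices. Both groups meet $B$, so $S$
separates $B$. By~\eqref{eq:degree}, applied to $B$, its minimum degree $\delta$
satisfies $2\delta\leq k+1$. Also $H$ lies in two copies of $K_k$ sharing an
edge. Consequently, in an $H$-free graph,
\begin{itemize}
\item[(i)] two $k$-cliques with exactly one common vertex are separated by that
vertex; and
\item[(ii)] two disjoint $k$-cliques are not joined by two disjoint edges.
\end{itemize}

Take disjoint $k$-cliques $Q$ and $Q'$ and one edge $xx'$, where $x\in Q$ and
$x'\in Q'$. Attach a further $k$-clique at every vertex of $Q\cup Q'$ other than
$x$ and $x'$, and call the result $\Gamma$. Consider a book of $\Gamma$ along a
vertex outside $Q\cup Q'$. Its blocks have at most $k$ vertices, so it is
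$H$-free; take a completion. By~(i), no new edge joins different pages, and none
has an end outside the copies of $Q\cup Q'$. By~(ii), the edges between $Q$ and
$Q'$ in any one page form a star, centred say at $x'$.

Suppose that this star has at least $\delta$ edges. Then we can embed $B$ in
$Q\cup\{x'\}$, sending a vertex of degree $\delta$ to $x'$ and one of its
neighbours other than $u$ to $x$. Every vertex of $Q\cup\{x'\}$ except $x$ has a
neighbour outside this set, so we obtain $H$, a contradiction. The star thus has
at most $\delta-1\leq(k-1)/2$ edges, and each completed page has at most
\[
 \tfrac k2\bigl(v(\Gamma)-2\bigr)+\tfrac{k-1}{2}
 =\tfrac k2\bigl(v(\Gamma)-1\bigr)-\tfrac12
\]
edges. A completed book with $m$ pages and $n$ vertices therefore has at most
$kn/2-m/2$ edges, which gives a linear gap.
\end{proof}

These two lemmas complete the proof of Theorem~\ref{thm:near}.

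\section{Concluding remarks and open problems}

Together, Theorems~\ref{thm:pure}, \ref{thm:dich} and~\ref{thm:near} show that
$\Ex(H)$ is linearly impure for all connected graphs $H$ on at least two
vertices, apart from $K_2$, $K_3$, $K_4$, $P_3$, the claw and the pan graph. In
particular, a bounded gap never exceeds~$1$.

Two further questions from~\cite{MP} are not settled here. Does $\gap_H(n)/n$
always converge? For connected $H$, Lemma~\ref{lem:subadd} reduces this to the
minors of the dumbbell. And is the gap still either bounded or linear when
several minors, or disconnected minors, are excluded?

\end{document}
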